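# Gauge-invariant mean-field theory and exact results for the 1+1D $\mathbb Z_2$ lattice gauge theory with matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice gauge theories with dynamical matter are rarely solvable, and their phase diagrams usually rest on numerics or uncontrolled approximations. We consider the 1+1D $\mathbb Z_2$ theory with hopping $t$, pairing $\lambda$, chemical potential $\mu$ and electric field $h$. The mean-field theory of Kebrič, Schollwöck and Grusdt imposes its Gauss law on average and replaces the gauge sector by a nearest-neighbor spin chain. Here we reduce the model to a nearest-neighbor chain without approximation. From this we prove a Lee–Yang theorem and a gap of at least $\sqrt2|h|$, for every system size, whenever $\mu\ge0$ and $\mu^2/4+\lambda^2\ge t^2$. Any electric field therefore removes the low-filling transition, at every pairing strength. We also find the exact confined ground state on a surface of codimension one, with its Green's function and string-length distributions. We then construct a variational mean-field theory that obeys the Gauss law exactly. It is exact at $h=0$ and on the solvable surface, and it gives both boundaries of the meson liquid exactly.

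## I. Introduction

Lattice gauge theories (LGTs) describe confinement in high-energy physics and fractionalization in correlated matter [1]. The simplest one with dynamical charges has gauge group $\mathbb Z_2$ and one spatial dimension, and its building block has been realized with cold atoms [2]. An electric field binds its charges (partons) into mesons, which form a Luttinger liquid [3, 4]. Adding a pairing term gives the gauged Kitaev chain. When pairing and hopping are equal, this is an Ising chain in a tilted field [5]. Otherwise it contains a three-spin interaction.

Kebrič, Schollwöck and Grusdt [6] mapped the phase diagram for general pairing with the density-matrix renormalization group (DMRG). They also developed a mean-field theory in which matter and gauge fields factorize. It reproduces the gapped phases qualitatively, but it has to be solved by DMRG as well. Its phase boundaries do not move with the pairing strength, and it misses the meson liquid. Two-sided numerical bounds have since been developed for a related $\mathbb Z_2$ chain [7].

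In this work we remove the three-spin term by an exact transformation. This lets us prove that the confined Higgs phase is gapped in an explicit region and solve it on a surface in parameter space. We then derive a mean-field theory whose exactness in several regimes can be proved.

Several ingredients come from earlier work. Asano [8] and Suzuki and Fisher [9] proved Lee–Yang theorems for Hermitian two-body spin models. For those models, Rayudu and Takahashi [10] recently deduced a gap $h/4$, and Bravyi, Gosset, Liu and Wong [11] a gap $2h$; see also Wei's study of stability-preserving semigroups [12]. The results of Refs. [9–11] apply directly to the gauge theory only when pairing equals hopping. Our contribution here is the extension to arbitrary pairing.

The solvable surface is built on Glauber's kinetic Ising model in a field [13], in the manner of the disorder solutions of Refs. [14, 15]. At $h=0$ it reduces to the Barouch–McCoy circle [16, 17]. Gaussian variational states have been used for continuous gauge groups [18] and for long-range Ising chains [19, 20], in Ref. [20] through Toeplitz determinants. We use the strong Szegő theorem to obtain the electric energy in closed form.

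Section II introduces the model. Section III contains the exact results on its phase diagram and on confinement. Section IV presents the mean-field theory, and Sec. V compares it with the exact LGT and with Ref. [6]. We summarize in Sec. VI. The longer proofs are in the appendices.

## II. Model

We consider hard-core bosons $a_j$ on a ring of $L\ge3$ sites, where link $j$ joins sites $j$ and $j+1$:

$$
H=-\sum_j\left(t\,a_j^\dagger\tau^z_ja_{j+1}+\lambda\,a_j^\dagger\tau_j^za^\dagger_{j+1}+\text{h.c.}\right)-h\sum_j\tau^x_j+\mu\sum_jn_j. \tag{1}
$$

The Gauss law is $\tau^x_{j-1}\tau^x_j(-1)^{n_j}=1$. Our $\lambda$ is $-\lambda$ of Ref. [6]. The transformations $a\to ia$, $\tau^z\to-\tau^z$ and $\tau^x\to-\tau^x$ allow us to take $t,\lambda,h\ge0$.

A physical basis state is fixed by its electric fields $\sigma_j=\pm1$, and the partons are their domain walls. Maximal runs of $\sigma=-1$ are strings, and those of $\sigma=+1$ are anti-strings. Let $X_j,Y_j,Z_j$ be Pauli operators, where $X_j$ measures $\sigma_j$ and $Z_j$ flips it. A flip moves a parton if the two neighboring links differ, and it creates or removes a pair if they agree. Hence

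$$
H=-\sum_j\Gamma_jZ_j-h\sum_jX_j+J\sum_j(1-X_jX_{j+1}), \tag{2}
$$

with

$$
\Gamma_j=t(1-N_j^2)+\lambda N_j^2,\qquad N_j=\tfrac12(X_{j-1}+X_{j+1}),\qquad J=\mu/2.
$$

We write $E_0\le E_1$ for the two lowest eigenvalues, counted with multiplicity, and $e=\lim_{L\to\infty}E_0/L$. The filling is $n$ and the polarization is $P=\langle X_j\rangle$.

At $h=0$ the model maps to the Kitaev chain, with dispersion

$$
\varepsilon(k)=\sqrt{(\mu-2t\cos k)^2+4\lambda^2\sin^2k}.
$$

For $\lambda>0$ its topological phase occupies $|\mu|<2t$. The electric field is ferromagnetic for $\mu>2t$ (low filling) and antiferromagnetic for $\mu<-2t$ (high filling).

## III. Phase diagram of the lattice gauge theory

### A. Exact reduction to a nearest-neighbor chain

For $\lambda>0$ define $K$ and $s$ by

$$
\lambda\cosh2K=t,\qquad s=\lambda\sinh 2K,\qquad\text{so that}\quad s^2=t^2-\lambda^2 .
$$

Since $X_jN_j$ takes only the values $0,\pm1$,

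$$
\Gamma_j\,e^{-2KX_jN_j}=t-sX_jN_j. \tag{3}
$$

The operator $S=\exp(\frac K2\sum_jX_jX_{j+1})$ satisfies $S^{-1}Z_jS=e^{-2KX_jN_j}Z_j$. Using Eq. (3) and $XZ=-iY$, we obtain

$$
S^{-1}HS=JL-\sum_j\Big[tZ_j+hX_j+JX_jX_{j+1}+\frac{is}{2}(X_jY_{j+1}+Y_jX_{j+1})\Big]. \tag{4}
$$

The three-spin term has disappeared, for every $h$. With $b_j=(X_j+iY_j)/2$, the right-hand side is $JL+A$, where

$$
A=-\sum_j\Big[tZ_j+vY_j+wX_j+J(b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j)+\Delta_+b_jb_{j+1}+\Delta_-b^\dagger_jb^\dagger_{j+1}\Big]. \tag{5}
$$

For $\lambda\le t$ the parameter $s$ is real, and

$$
\Delta_\pm=J\pm s,\qquad w=h,\qquad v=0. \tag{6}
$$

This chain is in general not Hermitian. At $\lambda=0$ the transformation is singular, but $H$ and $JL+A$ still have the same eigenvalues by continuity.

For $\lambda>t$ we take $s=i\kappa$ with $\kappa=\sqrt{\lambda^2-t^2}$, and $S$ is unitary. Put $\alpha=\frac12\arg(J+i\kappa)$. The further rotation $b_j\to e^{-i\alpha}b_j$ gives Eq. (5) with

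$$
\Delta_\pm=\sqrt{J^2+\kappa^2},\qquad w=h\cos\alpha,\qquad v=h\sin\alpha. \tag{7}
$$

This is an XY chain in a tilted field. We set $\alpha=0$ when $\lambda\le t$.

### B. Gap of the Higgs phase

The couplings $J$ and $\Delta_\pm$ are all nonnegative precisely when

$$
\mu\ge0,\qquad \mu^2/4+\lambda^2\ge t^2. \tag{8}
$$

In this region $0\le\alpha\le\pi/4$.

**Theorem 1.** *Assume Eq. (8).*

*(a) For all $L\ge3$ and $\beta>0$, the partition function $\mathcal Z(h)=\operatorname{Tr}e^{-\beta H}$ has no zeros in the sector $|\arg h|<\pi/2-\alpha$. In particular, all its zeros are imaginary if $\lambda\le t$.*

*(b) For all $L\ge3$ and $h>0$,*

$$
E_1-E_0\ \ge\ 2h\cos\alpha\ \ge\ \sqrt2\,h. \tag{9}
$$

*(c) The energy density $e$ is real analytic in $h>0$.*

The proof is in Appendices A and B.

Region (8) contains all $\mu\ge2t$, for every $\lambda$. The low-filling transition at $\mu=2t$ is therefore removed by any electric field, as the numerics of Ref. [6] indicate. Scaling $(t,\lambda,\mu)$ to zero at fixed $h$ preserves Eqs. (8) and (9). The whole region at $h>0$ is thus one gapped phase, connected to the empty chain, and connected correlations of local observables decay exponentially in it [21].

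The case $t=0$ is of separate interest. For even $L$, a particle-hole transformation on every second site turns Eq. (1) into the Kogut–Susskind $\mathbb Z_2$ theory with staggered mass $\mu$. Its gap is therefore at least $\sqrt2h$ for every $\mu\ge0$, including the massless case.

The theorem is sharp in two respects. First, the constant 2 cannot be increased, because the gap at $\lambda=t$, $\mu=0$ is $2\sqrt{t^2+h^2}$. Second, the threshold $\mu=2t$ at $\lambda=0$ cannot be lowered. For $\mu<2t$ and large $L$, the ground state contains partons at $h=0$ and none at large $h$. Their number is conserved, so the two lowest levels cross at some $h>0$.

### C. Exact ground states

Let $0<\lambda\le t$, and allow both signs of $s=\pm\sqrt{t^2-\lambda^2}$. Define the surface $\Sigma$ by

$$
\mu=2s\cosh B,\qquad h=(t-s)\sinh B,\qquad B\ge0. \tag{10}
$$

For each $\lambda<t$ and each $h$, it contains one positive and one negative value of $\mu$. The sheet $s<0$ lies outside region (8).

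**Theorem 2.** *On $\Sigma$ the ground state is unique and is given by*

$$
\psi(\sigma)=\exp\Big(\frac K2\sum_j\sigma_j\sigma_{j+1}+\frac B2\sum_j\sigma_j\Big),\qquad \frac{E_0}L=-\sqrt{(t-s)^2+h^2}. \tag{11}
$$

*At each point of $\Sigma$ the gap has a positive lower bound independent of $L$.*

To see this, note that flipping $\sigma_j$ multiplies $\psi$ by $e^{-2K\sigma_jN_j-B\sigma_j}$. By Eq. (3), the flip terms contribute

$$
-\sum_j(t-s\sigma_jN_j)(\cosh B-\sigma_j\sinh B)
$$

to $H\psi/\psi$. The summands are Glauber's rates [13]. Adding the diagonal terms gives

$$
\frac{H\psi}{\psi}=L(J-t\cosh B)+[(t-s)\sinh B-h]\sum_j\sigma_j+(s\cosh B-J)\sum_j\sigma_j\sigma_{j+1}.
$$

On $\Sigma$ this is the constant $-L(t-s)\cosh B$. The matrix $H$ is irreducible with nonpositive off-diagonal entries, so its positive eigenvector is the unique ground state. The gap is treated in Appendix C.

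### D. Confinement

All the confinement probes used in Ref. [6] have closed forms on $\Sigma$ (Appendix C). Define

$$
\eta=e^{-2K}=\frac{t-s}{\lambda},\quad D=\sqrt{\sinh^2B+\eta^2},\quad Q=\cosh B+D,\quad \rho_\pm=\frac{1\pm\eta}{Q}.
$$

In the thermodynamic limit,

$$
P=\frac{\sinh B}{D},\qquad n=\frac{\eta^2}{DQ}. \tag{12}
$$

The lengths of strings ($-$) and anti-strings ($+$) are geometrically distributed:

$$
\operatorname{Prob}_\pm(\ell)=(1-p_\pm)\,p_\pm^{\ell-1},\qquad p_\pm=e^{\pm B}/Q. \tag{13}
$$

The gauge-invariant Green's function is, for $r\ge1$,

$$
\mathcal G(r)=\Big\langle a_0^\dagger\prod_{j=0}^{r-1}\tau_j^z\;a_r\Big\rangle=\frac{\eta}{4D}\Big[(1-\rho_-^2)\rho_+^{r-1}-(1-\rho_+^2)\rho_-^{r-1}\Big]. \tag{14}
$$

At $h=0$ we have $\rho_+=1$. The two distributions then coincide and $\mathcal G$ tends to a positive constant. For $h>0$ we have $|\rho_-|<\rho_+<1$, so the partons are confined on the length $\xi=-1/\ln\rho_+$. As $h\to0$ along $\Sigma$,

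$$
\xi\simeq\frac{2(t-s)^3}{\lambda h^2}.
$$

## IV. Mean-field theory

### A. Derivation of the mean-field theory

We solve the Gauss law first and approximate afterwards. Let $c_j$ be the Jordan–Wigner fermions of the domain walls in Eq. (2). As trial states we take BCS states in which the modes $\pm k$ are jointly occupied with amplitude $\sin[\theta(k)/2]$. Here

$$
\theta(k)=\sum_{m\ge1}\theta_m\sin mk
$$

is a smooth, real, odd, periodic function.

The electric field is a nonlocal string in these fermions. Its expectation value is nevertheless explicit (Appendix D):

$$
P[\theta]=\exp\Big(-\frac18\sum_{m\ge1}m\,\theta_m^2\Big). \tag{15}
$$

The energy density of the trial state is

$$
\mathcal E[\theta]=\frac\mu2-\int_0^\pi\frac{dk}{2\pi}\big[(\mu-2t\cos k)\cos\theta+2\lambda\sin k\sin\theta\big]-hP[\theta], \tag{16}
$$

and we define $e_{\rm MF}=\inf_\theta\mathcal E[\theta]$. Stationary points satisfy the single self-consistency equation

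$$
(\mu-2t\cos k)\sin\theta-2\lambda\sin k\cos\theta+hP[\theta]\sum_{m\ge1}m\,\theta_m\sin mk=0. \tag{17}
$$

No many-body problem remains to be solved. For small $\theta$, the coefficient $\theta_m$ is proportional to the amplitude of a meson of length $m$, and the last term is its linear confining potential.

### B. Phase diagram of the mean-field theory

For $t,h>0$, let $\nu$ be the largest real order at which the Bessel function $\mathsf J_\nu(2t/h)$ vanishes, and put

$$
\mu_-=-\sqrt{4t^2+h^2},\qquad\mu_+=h\nu .
$$

**Theorem 3.**

*(a) For all parameters, $e\le e_{\rm MF}$.*

*(b) At $h=0$, $e_{\rm MF}=e$ for all $t,\lambda,\mu$.*

*(c) On both sheets of $\Sigma$, $e_{\rm MF}=e$. For $B>0$ a minimizer is*

$$
\tan\frac{\theta(k)}2=\frac{\eta\sin k}{\cosh B-\cos k}, \tag{18}
$$

*and it has the exact filling and polarization (12).*

*(d) Let $\lambda=0$ and $t,h>0$. Then $e=e_{\rm MF}=\mu$ for $\mu\le\mu_-$, and $e=e_{\rm MF}=-h$ for $\mu\ge\mu_+$. Between these values, $e\le e_{\rm MF}<\min(\mu,-h)$.*

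The proof is in Appendix D. The energies $\mu$ and $-h$ belong to the full and the empty chain. Part (d) therefore says that the partially filled meson liquid occupies exactly $\mu_-<\mu<\mu_+$, in both the LGT and the mean-field theory.

By part (b), the transitions at $h=0$ occur at the exact fillings $n_c$ and $1-n_c$. For $t,\lambda>0$,

$$
n_c=\frac12-\int_0^\pi\frac{dk}{2\pi}\frac{2t(1-\cos k)}{\varepsilon(k)|_{\mu=2t}}=\frac12-\frac{t}{\pi s}\arcsin\frac st , \tag{19}
$$

where $s$ is imaginary for $\lambda>t$. This rises from $0$ to $1/2$ as $\lambda/t$ goes from $0$ to $\infty$.

## V. Comparison between the mean-field theories and the exact LGT

### A. Ground state energy

The Lee–Yang theorem controls the error away from $\Sigma$. Let $0<\lambda<t$, $s>0$ and $\mu>2s$. Varying $h$ then crosses $\Sigma$ at

$$
h_*=(t-s)\sqrt{\mu^2/4s^2-1}.
$$

**Theorem 4.** *For these parameters and all $h\ge0$,*

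$$
0\le e_{\rm MF}-e\le\frac{(h-h_*)^2}{2\sqrt{h_*^2+(t-s)^4/\lambda^2}}. \tag{20}
$$

*Proof.* The function $\mathcal Z(h)$ is even and entire of order at most one, and its zeros are imaginary. Hadamard's factorization gives $\mathcal Z(h)=\mathcal Z(0)\prod_i(1+h^2/y_i^2)$ with real $y_i$. Hence $-\ln\mathcal Z$ is convex in $h^2$, and so is $e$.

Let $e_*$ and $P_*$ be the energy and polarization at $h_*$. Keeping the trial state (18) fixed while varying $h$ gives

$$
e(h)\le e_{\rm MF}(h)\le e_*-P_*(h-h_*).
$$

Equality holds at $h_*$ and $e$ is differentiable, so $e'(h_*)=-P_*$. Convexity in $h^2$ now gives

$$
e(h)\ge e_*-\frac{P_*}{2h_*}(h^2-h_*^2).
$$

The two bounds differ by $P_*(h-h_*)^2/2h_*$. Inserting Eq. (12) gives Eq. (20). ∎

### B. The factorized mean-field theory

The gauge sector of Ref. [6] minimizes $-g\langle Z_j\rangle-h\langle X_j\rangle$ subject to $\langle X_jX_{j+1}\rangle=1-2n$, where $g>0$ does not depend on $h$. We compare the two theories in three regimes.

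*Zero field.* The factorized theory is a transverse-field Ising chain, which is critical at $|\langle X_jX_{j+1}\rangle|=2/\pi$. Its transitions lie at $n=\frac12\pm\frac1\pi$ for every $\lambda$. This agrees with Eq. (19) only at $\lambda=t$.

*High filling.* At $h=t$, Ref. [6] reports mean-field antiferromagnetic order for $n\gtrsim0.85$, regardless of $\lambda$. On the sheet $s<0$ at any fixed $h$, however, Eq. (12) gives $n\to1$ as $\lambda\to0$. Unique gapped ground states thus exist arbitrarily close to full filling, and the present theory reproduces their energy, filling and polarization.

*Strong field at $\lambda=0$.* Fix $0<n<1$ and omit the chemical potential term. Since $e=-h$ at $\mu_+=-h+O(t^2/h)$, the true energy density is at least

$$
-h-\mu_+n=-h(1-n)-O(t^2/h).
$$

The limit $B,\eta\to\infty$ of Eq. (18) is $\tan(\theta/2)\propto\sin k$. It has $P=1-n$ and no hopping energy, so our error is $O(t^2/h)$.

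In the factorized theory, take $\sigma=+1$ on even links and $\sqrt{1-n}\,|+\rangle+\sqrt n\,|-\rangle$ on odd links. This state meets the constraint and has energy $-h(1-n)-g\sqrt{n(1-n)}$. The factorized energy therefore falls below the true one by an amount of order $t$ as $h\to\infty$.

## VI. Summary

We reduced the gauged Kitaev chain exactly to a nearest-neighbor spin chain. This gave a Lee–Yang theorem and a size-independent gap throughout region (8), and closed-form confined ground states on the surface (10). We also derived a variational mean-field theory that satisfies the Gauss law. It reproduces the zero-field phase diagram, the solvable surface and both boundaries of the meson liquid exactly.

Some parts of the phase diagram remain open. Outside region (8) we have proved a gap only on $\Sigma$. Our trial states treat the meson liquid as a condensate and do not give its power laws. They also cannot combine staggered order with a uniform polarization, so we make no claim about the antiferromagnetic transition when both $h$ and $\lambda$ are nonzero. A two-site unit cell would be the natural extension for that purpose.

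## Appendix A: Zeros of the partition function

**Lemma 1.** *In Eq. (5), let $t$ be real, $J,\Delta_\pm\ge0$, and $v,w$ complex with $\operatorname{Re}w>|\operatorname{Im}v|$. Then $\operatorname{Tr}e^{-\beta A}\neq0$ for all $\beta>0$.*

We follow Asano's method [8]. For an operator $M$ on one or two spins, define its symbol as $\langle z|M|z'\rangle$. Here $|z\rangle=\bigotimes_i(|+\rangle+z_i|-\rangle)$ in the $X$ basis, and $\langle z|$ is its transpose. Call $M$ *stable* if the symbol has no zeros with all $|z_i|,|z'_i|<1$.

In the $Z$ basis, $|+\rangle+z|-\rangle\propto|0\rangle+u|1\rangle$ with $u=(1-z)/(1+z)$, and $b=|0\rangle\langle1|$. The condition $|z|<1$ becomes $\operatorname{Re}u>0$. We check three kinds of gates for small $\epsilon>0$.

*One-spin gate.* Let $G=tZ+vY+w_0X$ with $w_0=|\operatorname{Im}v|$. Then

$$
G^\dagger X+XG=2w_0-2(\operatorname{Im}v)Z\ge0 .
$$

So $e^{\epsilon G}$ does not decrease the unnormalized expectation value of $X$. For $|z'|<1$ it maps $|z'\rangle$ to $c_+|+\rangle+c_-|-\rangle$ with $|c_+|>|c_-|$. The symbol $c_++zc_-$ is then nonzero.

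*Pair gates.* Up to a nonzero factor, the symbol of $1+\epsilon\Delta_-b_1^\dagger b_2^\dagger$ is

$$
(u_1^{-1}+u_1')(u_2^{-1}+u_2')+\epsilon\Delta_- .
$$

A product of two numbers with positive real part is never in $(-\infty,0]$, so this gate is stable. Exchanging $u$ and $u'$ treats $1+\epsilon\Delta_+b_1b_2$.

*Hopping gate.* Put $c=\epsilon J\le2$ and $y_i=1/u_i'$. Up to a nonzero factor, the symbol of $1+c(b_1^\dagger b_2+b_2^\dagger b_1)$ is the real quadratic form

$$
\Phi=(u_1+y_1)(u_2+y_2)+c(u_1y_1+u_2y_2).
$$

Its Hessian has eigenvalues $2+c$, $c-2$, $-c$, $-c$, of which exactly one is positive. We use a standard argument [22]. Write the four variables as $\mathbf p+i\mathbf q$, where $\mathbf p$ has positive entries, so that $\Phi(\mathbf p)>0$. If $\operatorname{Im}\Phi=0$, then $\mathbf q$ is $\Phi$-orthogonal to $\mathbf p$, which forces $\Phi(\mathbf q)\le0$. Then $\operatorname{Re}\Phi=\Phi(\mathbf p)-\Phi(\mathbf q)>0$, and the gate is stable.

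*Contraction.* Suppose $c_0+c_1z+c_2z'+c_3zz'$ has no zeros for $|z|,|z'|<1$. Setting $z=z'$ and considering the product of the roots gives $c_0\ne0$ and $|c_3|\le|c_0|$. Hence the contracted polynomial $c_0+c_3\zeta$ has no zeros for $|\zeta|<1$.

Now approximate $e^{-\beta A}$ by a Trotter product of these gates with step $\epsilon$. Each spin passes through seven gates per step. Write $w=w_0+7w_1$, so that $\operatorname{Re}w_1>0$. On each outgoing leg of each gate insert

$$
e^{\epsilon w_1X}=e^{\epsilon w_1}\operatorname{diag}(1,e^{-2\epsilon w_1}).
$$

Multiply the symbols of all gates, using independent variables, and contract every pair of legs joined in the trace. The resulting polynomial has no zeros in the open unit polydisc. Setting all its variables to $e^{-2\epsilon w_1}$ gives the Trotter trace up to a nonzero factor, so that trace is nonzero.

As $\epsilon\to0$ the traces converge locally uniformly in $w$. By Hurwitz's theorem, the limit is either free of zeros or identically zero on $\operatorname{Re}w>w_0$. The latter is impossible, since a single eigenvalue dominates the trace as $w\to+\infty$ (Step 1 of Appendix B). ∎

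**Proof of Theorem 1(a) and (c).** The transformation in Sec. III A does not depend on $h$, so it holds for complex $h$. By Eqs. (6) and (7), the condition $\operatorname{Re}w>|\operatorname{Im}v|$ reads $|\arg h|<\pi/2-\alpha$. Together with $\mathcal Z(-h)=\mathcal Z(h)$, this proves (a).

For (c), take $\beta=L$. In the sector, the branch of $\mathcal Z^{1/L^2}$ that is positive for $h>0$ is holomorphic and locally bounded uniformly in $L$. For $h>0$ it converges to $\exp[-e(h)]$. Vitali's theorem shows that the limit is holomorphic. ∎

## Appendix B: Spectral gap

For Hermitian Suzuki–Fisher models, the bound below is that of Ref. [11]. Since the chain (6) is not Hermitian, we give a direct proof. The use of subharmonicity to bound gaps goes back to Refs. [23, 24].

**Lemma 2.** *Let $A(w)=A_0-w\sum_jX_j$ for an arbitrary matrix $A_0$. Suppose $\operatorname{Tr}e^{-\beta A(w)}\ne0$ for all $\beta>0$ and $\operatorname{Re}w>0$. Let $x_0\le x_1\le\cdots$ be the real parts of the eigenvalues, with algebraic multiplicity. Then $x_1-x_0\ge2\operatorname{Re}w$.*

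*Step 1: large fields.* Let $c=\|A_0\|$. The matrix $w\sum_jX_j$ is normal, so the eigenvalues of $A(w)$ lie in discs of radius $c$ about $-wL,-w(L-2),\dots,wL$. For $\operatorname{Re}w>c$ these discs are disjoint, and by continuity the first contains exactly one eigenvalue. Therefore

$$
x_1-x_0\ge2\operatorname{Re}w-2c. \tag{B1}
$$

For $\operatorname{Re}w\le c$ this inequality is trivial.

*Step 2: $x_0$ is harmonic.* The functions

$$
U_\beta(w)=\beta^{-1}\ln|\operatorname{Tr}e^{-\beta A(w)}|,\qquad\beta\ge1,
$$

are harmonic in the right half-plane and locally uniformly bounded above. By Eq. (B1) they converge to $-x_0$ on $\operatorname{Re}w>c$. By Harnack's theorem, every sequence $\beta\to\infty$ has a subsequence with a harmonic limit. All such limits agree on $\operatorname{Re}w>c$, and hence everywhere. So $U_\beta$ converges to a harmonic function $U$.

At fixed $w$, the quantity $e^{\beta x_0}\operatorname{Tr}e^{-\beta A}$ is a nonempty finite sum of terms $e^{-i\beta y}$ with real $y$, plus $o(1)$. This sum is bounded, and its mean square over $\beta$ is at least one. Thus $\limsup_\beta U_\beta=-x_0$, which gives $U=-x_0$.

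*Step 3: minimum principle.* The quantity $-(x_0+x_1)$ is the logarithm of the spectral radius of the exterior square of $e^{-A(w)}$. By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [25]. With Step 2, it follows that $x_1-x_0=(x_0+x_1)-2x_0$ is superharmonic.

For $\delta>0$ consider

$$
x_1-x_0-2\operatorname{Re}w+\delta\ln|1+w|.
$$

This function is superharmonic and continuous up to the imaginary axis, where it is nonnegative. By Eq. (B1) it tends to $+\infty$ at infinity. The minimum principle makes it nonnegative in the whole half-plane. Letting $\delta\to0$ proves the lemma. ∎

**Proof of Theorem 1(b).** Fix the real number $v=h\sin\alpha$ and vary only $w$. Lemma 1 supplies the hypothesis of Lemma 2. At $w=h\cos\alpha$, the eigenvalues of $JL+A$ are those of $H$. ∎

## Appendix C: Details on the exact ground states

**Gap.** Let $\sigma^j$ denote $\sigma$ with link $j$ flipped. For a real function $f$,

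$$
\langle f\psi|(H-E_0)|f\psi\rangle=\frac12\sum_{\sigma,j}\Gamma_j\,\psi(\sigma)\psi(\sigma^j)\,[f(\sigma^j)-f(\sigma)]^2 .
$$

Moreover, $\Gamma_j\psi(\sigma^j)\ge\lambda e^{-2|K|-B}\psi(\sigma)$.

One-dimensional stochastic Ising models with finite-range interactions have a spectral gap [26]. For the Gibbs measure $\pi$ of the infinite chain with coupling $K$ and field $B$, this means that there is a $C<\infty$ with

$$
\operatorname{Var}_\pi f\le C\sum_j\mathbb E_\pi[f(\sigma^j)-f(\sigma)]^2
$$

for all local $f$. The normalized measure $\psi^2$ differs from the marginal of $\pi$ on $L$ consecutive links only by boundary factors. Their ratio is therefore bounded above and below uniformly in $L$. The inequality carries over to $\psi^2$ with another constant independent of $L$, which completes Theorem 2.

**Observables.** The measure $\psi^2$ has transfer matrix $T(\sigma,\sigma')=e^{K\sigma\sigma'+B(\sigma+\sigma')/2}$. Its largest eigenvalue is $e^KQ$. The normalized eigenvector is $\chi_\pm=\sqrt{(1\pm P)/2}$ with $P=\sinh B/D$.

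In the thermodynamic limit the fields form a Markov chain that repeats the value $\pm$ with probability $T(\pm,\pm)/(e^KQ)=p_\pm$. A domain wall has probability $2\chi_+\chi_-\eta/Q$, and $2\chi_+\chi_-=\eta/D$. This gives Eqs. (12) and (13).

The operator in $\mathcal G(r)$ flips links $0,\dots,r-1$, subject to $\sigma_{-1}=\sigma_0$ and $\sigma_r=-\sigma_{r-1}$. In the product of the two amplitudes, the field cancels on these links and the coupling cancels on the two end bonds. Let $T_0$ be the transfer matrix at $B=0$ and $y_\pm=\chi_\pm e^{\pm B/2}$. Then

$$
\mathcal G(r)=\frac{\sum_{\sigma,\sigma'}y_\sigma\, T_0^{r-1}(\sigma,\sigma')\,y_{-\sigma'}}{(e^KQ)^{r+1}}
=\frac{\eta}{2Q^2}\Big[(y_++y_-)^2\rho_+^{r-1}-(y_+-y_-)^2\rho_-^{r-1}\Big].
$$

Using $2DQ=Q^2-1+\eta^2$, we find

$$
(y_+\pm y_-)^2=\cosh B+P\sinh B\pm\frac\eta D=\frac{Q^2(1-\rho_\mp^2)}{2D},
$$

and Eq. (14) follows.

## Appendix D: Details on the mean-field theory

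### 1. The functional and Theorem 3(a)

We work on the infinite chain. Put $\gamma_j=c_j^\dagger+c_j$ and $\bar\gamma_j=c_j^\dagger-c_j$. The Jordan–Wigner map identifies the spin observables that are even under $\sigma\to-\sigma$ with the even fermion observables:

$$
X_{j-1}X_j=\gamma_j\bar\gamma_j,\qquad Z_j=\bar\gamma_j\gamma_{j+1},\qquad X_{j-1}Z_jX_{j+1}=\gamma_j\bar\gamma_{j+1}.
$$

The field-free part of Eq. (2) becomes

$$
\frac12\sum_j\big[(t+\lambda)\gamma_{j+1}\bar\gamma_j+(t-\lambda)\gamma_j\bar\gamma_{j+1}+\mu(1-\gamma_j\bar\gamma_j)\big].
$$

The BCS state $\omega_\theta$ is the Gaussian state with

$$
\langle\gamma_j\gamma_l\rangle=-\langle\bar\gamma_j\bar\gamma_l\rangle=\delta_{jl},\qquad
\langle\gamma_j\bar\gamma_l\rangle=C_{j-l}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}e^{ik(j-l)+i\theta(k)} .
$$

It exists because the matrix $C_{j-l}$ is real and orthogonal. Substitution gives the first two terms of Eq. (16).

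By Wick's theorem, $\omega_\theta(X_0X_r)=\det(C_{j-l})_{j,l=1}^r$ [27]. The strong Szegő theorem [28] states that, for smooth complex $\varphi$ with Fourier coefficients $\varphi_m$ and $\varphi_0=0$, the Toeplitz determinants of $e^\varphi$ converge to $\exp\sum_{m\ge1}m\varphi_m\varphi_{-m}$. Here $\varphi=i\theta$ and $\varphi_{\pm m}=\pm\theta_m/2$. Hence $\omega_\theta(X_0X_r)\to P[\theta]^2$.

It remains to produce a state with polarization $P[\theta]$. Extend $\omega_\theta$ by zero to the odd spin observables, and decompose it into translation-ergodic states. On the even observables $\omega_\theta$ is clustering, and so extremal among translation-invariant states. Almost every component therefore agrees with $\omega_\theta$ on those observables.

In such a component, ergodicity gives $\langle X_0\rangle^2=P[\theta]^2$. After a global flip if necessary, $\langle X_0\rangle=P[\theta]$. This is a state of the physical chain (2) with energy density $\mathcal E[\theta]$, so $e\le\mathcal E[\theta]$.

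### 2. Zero field: Theorem 3(b)

Define $\theta_0$ on $(0,\pi)$ by $\varepsilon e^{i\theta_0}=\mu-2t\cos k+2i\lambda\sin k$. The integrand in Eq. (16) is then $\varepsilon\cos(\theta-\theta_0)$. We can approximate $\theta_0$ in $L^1(0,\pi)$ by smooth functions that vanish near both ends, and these extend to admissible $\theta$. Thus

$$
e_{\rm MF}=\frac\mu2-\int_0^\pi\frac{dk}{2\pi}\,\varepsilon(k),
$$

which is the exact free-fermion energy.

### 3. The solvable surface: Theorem 3(c)

The case $B=0$ is part (b), so let $B>0$. Equation (18) says that $e^{i\theta}=F/\bar F$, where

$$
F(k)=\cosh B-\cos k+i\eta\sin k=\frac Q2(1-\rho_-e^{ik})(1-\rho_+e^{-ik}).
$$

Taking logarithms gives $\theta_m=2(\rho_+^m-\rho_-^m)/m$. Since $Q(1-\rho_+\rho_-)=2D$,

$$
P[\theta]^2=\frac{(1-\rho_+^2)(1-\rho_-^2)}{(1-\rho_+\rho_-)^2}=\frac{F(0)F(\pi)}{D^2}=\frac{\sinh^2B}{D^2}.
$$

The factorization also gives

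$$
\frac1{\bar F}=\frac1D\Big[1+\sum_{m\ge1}\big(\rho_+^me^{imk}+\rho_-^me^{-imk}\big)\Big].
$$

The filling is the mean over $k$ of $\sin^2(\theta/2)=\eta\sin k\,\operatorname{Im}(1/\bar F)$. It equals $\eta(\rho_+-\rho_-)/2D=\eta^2/(DQ)$. Both observables agree with Eq. (12).

For the energy, use $\lambda\eta=t-s$ and $\lambda=(t+s)\eta$ to check that

$$
(s\cosh B-t\cos k-i\lambda\sin k)F=(t\cosh B-s\cos k)\bar F-(t-s)\sinh^2B .
$$

Dividing by $\bar F$ and averaging over $k$ shows that the integral in Eq. (16) equals $t\cosh B-(t-s)\sinh^2B/D$. On $\Sigma$ this is $t\cosh B-hP$. Hence $\mathcal E=-(t-s)\cosh B=e$.

### 4. Boundaries of the meson liquid: Theorem 3(d)

**Low filling.** Consider the Wannier–Stark operator

$$
f(m)\mapsto tf(m+1)+tf(m-1)-hmf(m),\qquad m\ge1,\quad f(0)=0.
$$

Its decaying solution with eigenvalue $h\nu$ is $\mathsf J_{m+\nu}(2t/h)$. The boundary condition shows that its largest eigenvalue is $\mu_+$. The corresponding eigenvector $f$ is positive and decays faster than exponentially.

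Taking $\theta_m=\epsilon f(m)$ in Eq. (16) gives

$$
\mathcal E=-h+\tfrac18\epsilon^2(\mu-\mu_+)\|f\|^2+O(\epsilon^4).
$$

So $e_{\rm MF}<-h$ for $\mu<\mu_+$. The choice $\theta=0$ gives $e_{\rm MF}\le-h$ for all $\mu$.

For the lower bound, consider the sector with $M\ge1$ strings, of lengths $\ell_i$, and put $\phi=\prod_if(\ell_i)$. Each string has at most two lengthening and two shortening moves. A blocked move only raises $H\phi/\phi$. Therefore

$$
\frac{H\phi}{\phi}\ge-hL+2\sum_i\Big[\mu+h\ell_i-t\,\frac{f(\ell_i+1)+f(\ell_i-1)}{f(\ell_i)}\Big]=-hL+2M(\mu-\mu_+).
$$

Pairing $H\phi$ with a nonnegative ground state of the sector shows that the right-hand side bounds its energy from below. The two states without partons have energies $\pm hL$. Hence $e\ge-h$ for $\mu\ge\mu_+$.

**High filling.** Fix $B$ by $2t\sinh B=h$, so that $\mu_-=-2t\cosh B$. Consider the point of $\Sigma$ with this $B$, with $s<0$ and with a small pairing $\lambda'$. Its chemical potential, field and energy density are $\mu_-$, $h$ and $\mu_-$, each up to $O(\lambda'^2)$. By continuity, $e=\mu_-$ at $\lambda=0$, $\mu=\mu_-$. Since $n\le1$, it follows that $e\ge\mu$ for $\mu\le\mu_-$.

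Now use the state (18) of that point as a trial state at $\lambda=0$ and general $\mu$. We have $\eta\simeq2t/\lambda'$ and $|\sin k\sin\theta|\le2(1+\cosh B)/\eta$. Removing the pairing term therefore changes the energy by $O(\lambda'^2)$, and

$$
\mathcal E=\mu-(\mu-\mu_-)(1-n)+O(\lambda'^2),\qquad 1-n=\frac{\lambda'\cosh B}{2t}+O(\lambda'^2).
$$

Letting $\lambda'\to0$ gives $e_{\rm MF}\le\mu$ for all $\mu$. For $\mu>\mu_-$, a small positive $\lambda'$ gives $e_{\rm MF}<\mu$. Together with part (a), this proves part (d). ∎

## References

1. J. B. Kogut, Rev. Mod. Phys. **51**, 659 (1979).
2. C. Schweizer *et al.*, Nat. Phys. **15**, 1168 (2019).
3. U. Borla, R. Verresen, F. Grusdt, and S. Moroz, Phys. Rev. Lett. **124**, 120503 (2020).
4. M. Kebrič, L. Barbiero, C. Reinmoser, U. Schollwöck, and F. Grusdt, Phys. Rev. Lett. **127**, 167203 (2021).
5. U. Borla, R. Verresen, J. Shah, and S. Moroz, SciPost Phys. **10**, 148 (2021).
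6. M. Kebrič, U. Schollwöck, and F. Grusdt, *Mean-field theory of 1+1D $\mathbb Z_2$ lattice gauge theory with matter*, arXiv:2404.02890.
7. E. Vallée, A. Kelman, J. Mildenberger, J. Tura, and P. Emonts, arXiv:2610.06272.
8. T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).
9. M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).
10. C. Rayudu and J. Takahashi, arXiv:2607.10765.
11. S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.
12. D. Wei, arXiv:2609.26802.
13. R. J. Glauber, J. Math. Phys. **4**, 294 (1963).
14. A. M. W. Verhagen, J. Stat. Phys. **15**, 219 (1976).
15. I. Peschel and V. J. Emery, Z. Phys. B **43**, 241 (1981).
16. E. Barouch and B. M. McCoy, Phys. Rev. A **3**, 786 (1971).
17. M. M. Wolf, G. Ortiz, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **97**, 110403 (2006).
18. P. Sala, T. Shi, S. Kühn, M. C. Bañuls, E. Demler, and J. I. Cirac, Phys. Rev. D **98**, 034505 (2018).
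19. M. P. Kaicher, D. Vodola, and S. B. Jäger, arXiv:2301.02939.
20. R. Khasseh, F. Ballar Trigueros, M. Heyl, and M. A. Rajabpour, arXiv:2610.26246.
21. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
22. Y.-B. Choe, J. G. Oxley, A. D. Sokal, and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).
23. O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974).
24. F. Guerra, L. Rosen, and B. Simon, Commun. Math. Phys. **41**, 19 (1975).
25. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
26. R. A. Holley and D. W. Stroock, Commun. Math. Phys. **123**, 85 (1989).
27. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).
28. P. Deift, A. Its, and I. Krasovsky, Commun. Pure Appl. Math. **66**, 1360 (2013).
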